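\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hcf}{hcf}

\begin{document}

\title{Partitioning graphs equitably into bounded degree forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1970, Hajnal and Szemer\'edi proved that a graph with maximum degree $\Delta$ can be partitioned into $k$ independent sets of nearly equal size whenever $k\ge\Delta+1$.
If the parts may induce forests, then $k\ge(\Delta+1)/2$ is enough; this was conjectured by Wu, Zhang, and Li (2013) and proved very recently.

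We ask how many parts are needed when the forests must have bounded degree.
For forests with maximum degree at most $1$, Fan et al.\ (2011) showed that $k\ge\Delta$ suffices, while complete bipartite graphs show that about $2\Delta/3$ parts may be necessary.
We close this gap for all sufficiently large $\Delta$: the exact threshold is $\lceil 2\Delta/3\rceil$.
We also prove that $(1/2+o(1))\Delta$ parts suffice for forests whose components have at most three vertices.
Thus every degree bound of at least $2$ gives asymptotically the same threshold as arbitrary forests.
\end{abstract}

\section{Introduction}\label{sec:intro}

All graphs in this paper are finite and simple.
We write $\Delta(G)$ for the maximum degree of a graph $G$, and $\overline G$ for its complement.
A partition is \emph{equitable} if the sizes of any two parts differ by at most one.

Confirming a conjecture of Erd\H{o}s, Hajnal and Szemer\'edi~\cite{HS} proved that $V(G)$ has an equitable partition into $k$ independent sets whenever $k>\Delta(G)$.
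It is natural to allow some edges inside the parts in return for fewer parts.
Fan, Kierstead, Liu, Molla, Wu, and Zhang~\cite{Fan} began this line of research by showing that one part can be saved if each vertex may have one neighbor in its own part.
Building on their work, Wu, Zhang, and Li~\cite{WZL} introduced equitable partitions into forests with prescribed bounds on the degree and the diameter.
They conjectured that $k\ge(\Delta(G)+1)/2$ parts suffice when no bounds are prescribed.
After many partial results (see~\cite{GLS,ZNLL}), this conjecture was recently proved by Niu and Zhang~\cite{NZ} and by Gao and Shan~\cite{GS}.

For a class of graphs $\G$, an \emph{equitable $(\G,k)$-partition} of $G$ is an equitable partition of $V(G)$ into $k$ parts, each inducing a graph in $\G$.
Let $\I$ be the class of edgeless graphs and $\F$ the class of forests.
Let $\F_j$ consist of the forests with maximum degree at most $j$, and let $\F_{j,d}$ consist of those members of $\F_j$ whose components have diameter at most $d$.
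So $\F_1=\F_{1,1}$, and $\F_{2,2}$ is the class of forests whose components have at most three vertices.
Table~\ref{table} lists the earlier results together with ours.

\begin{table}[h]
\begin{center}
\small
\begin{tabular}{|c|c|c|}
\hline
Parts & Sufficient condition & References\\
\hline\hline
$\I$ & $\Delta\le k-1$ & Hajnal, Szemer\'edi \cite{HS}\\
\hline
$\F_1$ & $\Delta\le k$ & Fan et al.\ \cite{Fan}\\
 & $\Delta\le 3k/2$, $k$ large & Theorem~\ref{thm:main}\\
\hline
$\F_{2,2}$ & cubic graphs, $k=2$ & Esperet, Mazzuoccolo, Tarsi \cite{EMT}\\
 & $\Delta\le(2-\eps)k$, $k$ large & Theorem~\ref{thm:paths}\\
\hline
$\F$ & $\Delta\le 2k-1$ & Niu, Zhang \cite{NZ}; Gao, Shan \cite{GS}\\
\hline
\end{tabular}
\caption{Conditions for an equitable partition into $k$ parts}\label{table}
\end{center}
\end{table}

\begin{thm}[\cite{Fan,GS,NZ}]\label{thm:known}
Let $k$ be a positive integer.
A graph $G$ has an equitable $(\F_1,k)$-partition if $\Delta(G)\le k$, and an equitable $(\F,k)$-partition if $\Delta(G)\le2k-1$.
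\end{thm}

The second statement is sharp because of $K_{2k+1}$, but it does not bound the degrees in the forests.
To our knowledge, the first statement is the best general result for $\F_1$.
In the other direction, Wu, Zhang, and Li~\cite{WZL} showed that $K_{3t+2,3t+2}$ has no equitable $(\F_1,2t+1)$-partition.
This leaves the threshold for $\F_1$ between roughly $2\Delta/3$ and $\Delta$.
Our main theorem shows that the smaller value is correct.

\begin{thm}\label{thm:main}
For all sufficiently large $k$, every graph $G$ with $\Delta(G)\le 3k/2$ has an equitable $(\F_1,k)$-partition.
\end{thm}

The degree bound cannot be raised for any $k$, as the following variant of the example in~\cite{WZL} shows.
Let $m=\lfloor 3k/2\rfloor+1$, which is not divisible by $3$.
The graph $K_{m,3k-m}$ has maximum degree $m$.
In an equitable $(\F_1,k)$-partition of this graph, each part would consist of three vertices from the same side, which is impossible.

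Once paths on three vertices are allowed, the threshold drops asymptotically to that for arbitrary forests.

\begin{thm}\label{thm:paths}
For each $\eps\in(0,1)$ and all sufficiently large $k$, every graph $G$ with $\Delta(G)\le(2-\eps)k$ has an equitable $(\F_{2,2},k)$-partition.
\end{thm}

Wu, Zhang, and Li defined $va^{\equiv}_{j,d}(G)$ as the least $t$ such that $G$ has an equitable $(\F_{j,d},k)$-partition for every $k\ge t$.
Let $f_{j,d}(\Delta)$ be the maximum of this parameter over graphs with maximum degree at most $\Delta$.
If $\min\{j,d\}=0$, then $f_{j,d}(\Delta)=\Delta+1$ by~\cite{HS}.
Theorems~\ref{thm:main} and~\ref{thm:paths}, with $K_{m,3k-m}$ and $K_{\Delta+1}$ for the lower bounds, cover all remaining pairs $(j,d)$.

\begin{cor}\label{cor}
If $\min\{j,d\}=1$, then $f_{j,d}(\Delta)=\lceil2\Delta/3\rceil$ for all sufficiently large $\Delta$.
If $\min\{j,d\}\ge2$, then $f_{j,d}(\Delta)=(1/2+o(1))\Delta$.
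\end{cor}

Both theorems rest on the fact that the bipartite obstruction disappears when the average part has slightly more than three vertices.

\begin{thm}\label{thm:asym}
For each $\eps\in(0,1)$ and all sufficiently large $k$, every graph $G$ with at least $(3+\eps)k$ vertices and $\Delta(G)\le(2-\eps)k$ has an equitable $(\F_1,k)$-partition.
\end{thm}

The core of the paper is the following explicit version for large parts.

\begin{thm}\label{thm:large}
Let $r\ge5$ and $k\ge1$ be integers.
Every graph $G$ with at least $rk$ vertices and
\begin{equation}\label{eq:hyp}
\Delta(G)\le\Bigl(2-\frac8r\Bigr)k-\frac{r^2}{2}
\end{equation}
has an equitable $(\F_1,k)$-partition.
\end{thm}

For $r=\lceil2k^{1/3}\rceil$, the right side of~\eqref{eq:hyp} is $2k-O(k^{2/3})$.
We do not give explicit lower bounds on $k$ in Theorems~\ref{thm:main}, \ref{thm:paths}, and~\ref{thm:asym}, because we use a packing theorem of K\"uhn and Osthus~\cite{KO} when the parts have bounded size.

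Our starting point is the way Cho, Choi, and Park~\cite[Lemma~3.1]{CCP} partition planar graphs into bounded degree forests.
If a vertex has only one neighbor in a part and still cannot join it, then that neighbor is saturated, and one can try to exchange the two vertices.
We combine this exchange with the method of Kierstead and Kostochka~\cite{KK} (see also~\cite{KKMS}), which shifts vertices along a sequence of parts.
To make the two compatible, we optimize the sequence lexicographically, in the spirit of Haxell~\cite{Haxell}.
The last step differs from these proofs: instead of filling the part that lacks a vertex, we break it up and complete each piece to a new part.

Section~\ref{sec:large} proves Theorem~\ref{thm:large} from two reducible configurations, which are verified in Section~\ref{sec:rc}.
Section~\ref{sec:small} treats small parts and deduces the other theorems.
Section~\ref{sec:future} poses two questions.

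It remains to fix some terminology.
A set of vertices is \emph{thin} if it induces a graph in $\F_1$; subsets of thin sets are thin.
A vertex of a thin set $X$ is \emph{saturated} in $X$ if it has a neighbor in $X$.
We write $e(X)$ for the number of edges inside $X$, and $X-x+y$ for $(X\setminus\{x\})\cup\{y\}$; the notations $X+y$ and $X-x$ are analogous.
We repeatedly use a special case of a theorem of Lov\'asz.

\begin{lem}[Lov\'asz~\cite{Lovasz}]\label{lem:lovasz}
If $\Delta(G)\le2q-1$, then $V(G)$ is a union of $q$ thin sets.
In particular, for each integer $s\ge0$, every set of more than $qs$ vertices contains a thin set of size $s+1$.
\end{lem}

\section{Proof of Theorem~\ref{thm:large}: Large Parts}\label{sec:large}

Fix $r\ge5$, and suppose that the theorem fails.
Among all counterexamples $(G,k)$, choose one with $k$ minimum, and then with $|E(G)|$ minimum.
Put $\Delta=\Delta(G)$ and $s=\lfloor|V(G)|/k\rfloor$.
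Then $s\ge r$, and~\eqref{eq:hyp} gives
\begin{equation}\label{eq:slack}
k-\frac\Delta2\ge\frac{4k}{r}+\frac{r^2}{4}.
\end{equation}
We select an extremal partition of all but one vertex and name two configurations that cannot occur in it.
A counting argument then shows that one of them does occur.

\subsection{Reducible Configurations}

A \emph{near-partition} consists of a vertex, called the \emph{outsider}, and a partition of the other vertices into $k$ thin sets.
One of these sets is designated as the \emph{short part} and has size $s-1$ or $s$.
Every other part has size $s$ or $s+1$.

A near-partition exists.
Indeed, $G$ has a vertex $v$ that is not isolated, since an edgeless graph is not a counterexample.
By minimality, the graph obtained by deleting the edges at $v$ has an equitable $(\F_1,k)$-partition.
Remove $v$ from its part, and designate that part as short.

A \emph{chain} of a near-partition is a sequence $V_1,\ldots,V_a$ of distinct parts such that $V_1$ is the short part and, for each $i\in\{2,\ldots,a\}$, some vertex $w_i\in V_i$ has at most one neighbor in $V_j$ for some $j<i$.
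The neighbor is allowed to be saturated, so $V_j+w_i$ need not be thin.
The \emph{score} of the chain is the $k$-tuple
\[
\bigl(e(V_1),\ldots,e(V_a),\infty,\ldots,\infty\bigr).
\]
Among all chains of all near-partitions, fix a chain $V_1,\ldots,V_a$ with lexicographically smallest score.
Fix also its near-partition and the vertices $w_2,\ldots,w_a$.
Let
\[
b=k-a\qquad\text{and}\qquad B=V(G)\setminus(V_1\cup\cdots\cup V_a).
\]
The set $B$ consists of the outsider and the $b$ parts not in the chain, so $|B|\ge bs+1$.
Let $t_1=|V_1|+1$, and let $t_2,\ldots,t_{b+1}$ be the sizes of the parts not in the chain.
Then each $t_i$ is $s$ or $s+1$, and
\begin{equation}\label{eq:sizes}
t_1+\cdots+t_{b+1}=|V_1\cup B|.
\end{equation}

Neither of the following configurations occurs, as we show in Section~\ref{sec:rc}.

\begin{enumerate}[label=\textbf{[C\arabic*]}]
\item\label{C1} (Lemma~\ref{lem:C1})
A vertex of $B$ with at most one neighbor in one of $V_1,\ldots,V_a$.
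\item\label{C2} (Lemma~\ref{lem:C2})
When $a\ge r^2/4$ and $b\ge r$, pairwise disjoint thin sets $X_1,\ldots,X_r$ with $|X_i|=t_i$ for each $i$ and
$V_1\subseteq X_1\cup\cdots\cup X_r\subseteq V_1\cup B$.
\end{enumerate}

\subsection{Discharging}

Give initial charge $2$ to each vertex of $B$, and initial charge $-\Delta$ to each vertex of $V_1$.
There is a single rule.

\begin{enumerate}[label=\textbf{R\arabic*}]
\item\label{R1} Each vertex of $B$ sends charge $1$ to each of its neighbors in $V_1$.
\end{enumerate}

\begin{clm}\label{clm:ab}
Both $a$ and $b$ are at least $k-\Delta/2$.
In particular, $a\ge r^2/4$ and $b\ge r$.
\end{clm}

\begin{proof}
By~\ref{C1}, each vertex of $B$ sends charge at least $2$ under~\ref{R1}.
Each vertex of $V_1$ receives charge at most $\Delta$.
So no final charge is positive, and the total charge $2|B|-\Delta|V_1|$ is at most $0$.
Since $|B|>bs$ and $|V_1|\le s$, we get $b<\Delta/2$, that is, $a>k-\Delta/2$.

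By~\ref{C1} again, the outsider has at least $2a$ neighbors.
Thus $a\le\Delta/2$, that is, $b\ge k-\Delta/2$.
The last assertion follows from~\eqref{eq:slack} and $r\ge5$.
\end{proof}

\begin{clm}\label{clm:break}
There are sets $X_1,\ldots,X_r$ as in~\ref{C2}.
\end{clm}

\begin{proof}
By~\ref{C1}, we have $\Delta(G[B])\le\Delta-2a\le2q-1$, where $q=\lfloor\Delta/2\rfloor-a+1$.
By~\eqref{eq:slack} and $r\ge5$,
\begin{equation}\label{eq:q}
q\le b-\Bigl(k-\frac\Delta2\Bigr)+1\le b-\frac{4k}r-\frac{r^2}4+1\le b-\frac{4k}r-r.
\end{equation}

Split $V_1$ into sets $W_1,\ldots,W_r$, possibly empty, each of size at most $\lceil s/r\rceil\le2s/r$.
We construct $X_1,\ldots,X_r$ in this order, with $X_i\cap V_1=W_i$.
Suppose that $X_1,\ldots,X_{i-1}$ have been constructed.
Let $Y$ be the set of vertices of $B$ that lie in none of them and have no neighbor in $W_i$.
The earlier sets contain at most $(r-1)(s+1)<rs$ vertices.
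Since $\Delta<2k$, at most $4ks/r$ vertices have a neighbor in $W_i$.
Hence, by~\eqref{eq:q},
\[
|Y|>bs-rs-\frac{4ks}{r}\ge qs.
\]
By Lemma~\ref{lem:lovasz} applied to $G[B]$, the set $Y$ contains a thin set of size $s+1$.
Since $0\le t_i-|W_i|\le s+1$, we can form $X_i$ by adding $t_i-|W_i|$ vertices of this thin set to $W_i$.
The added vertices have no neighbors in the thin set $W_i$, so $X_i$ is thin.
\end{proof}

Claims~\ref{clm:ab} and~\ref{clm:break} contradict the absence of~\ref{C2}.
This proves Theorem~\ref{thm:large}.

\section{Proofs for Reducible Configurations}\label{sec:rc}

We begin with the exchange of a saturated neighbor, which is valid in every graph.

\begin{lem}\label{lem:swap}
Let $X$ be a thin set, and let $y\notin X$ have at most one neighbor in $X$.
Then one of the following holds:
\begin{itemize}
\item[\rm(i)] $X+y$ is thin.
\item[\rm(ii)] There is $x\in X$ such that $X-x+y$ is thin and $e(X-x+y)=e(X)-1$.
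\end{itemize}
\end{lem}

\begin{proof}
If (i) fails, then $y$ has exactly one neighbor $x$ in $X$, and $x$ is saturated in $X$.
Deleting $x$ removes one edge from $X$, and $y$ has no neighbor in $X-x$.
\end{proof}

For the rest of this section, we use the notation of Section~\ref{sec:large}.

\begin{lem}\label{lem:C1}
Every vertex of $B$ has at least two neighbors in each of $V_1,\ldots,V_a$. {\rm\ref{C1}}
\end{lem}

\begin{proof}
Suppose that some part outside the chain contains a vertex with at most one neighbor in one of $V_1,\ldots,V_a$.
Appending this part gives a chain with a smaller score, a contradiction.
So only the outsider needs to be considered.

Call $j\in\{1,\ldots,a\}$ \emph{bad} if there is a near-partition such that
\begin{itemize}
\item its short part is $V_1$, and $V_1,\ldots,V_j$ are among its parts, and
\item its outsider has at most one neighbor in $V_j$.
\end{itemize}
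It suffices to show that no index is bad.
Suppose otherwise, and let $j$ be the smallest bad index.
Take a near-partition showing that $j$ is bad, and let $y$ be its outsider.
Apply Lemma~\ref{lem:swap} to $V_j$ and $y$.

Suppose that $V_j+y$ is thin.
If $j=1$, then adding $y$ to $V_1$ gives an equitable $(\F_1,k)$-partition of $G$, a contradiction.
If $j\ge2$, replace $V_j$ by $V_j-w_j+y$.
This gives a near-partition with outsider $w_j$ in which $V_1,\ldots,V_{j-1}$ are unchanged.
Since $w_j$ has at most one neighbor in one of these parts, a smaller index is bad, a contradiction.

Hence there is $x\in V_j$ such that $V'_j=V_j-x+y$ is thin and $e(V'_j)<e(V_j)$.
Replacing $V_j$ by $V'_j$ gives a near-partition with outsider $x$.
If $j\ge2$ and $x=w_j$, then again a smaller index is bad.
Otherwise, $j=1$ or $w_j\in V'_j$.
In both cases, $V_1,\ldots,V_{j-1},V'_j$ is a chain of the new near-partition.
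Its score agrees with that of $V_1,\ldots,V_a$ in the first $j-1$ entries and is smaller in the $j$th entry.
This contradicts the choice of the chain.
\end{proof}

\begin{lem}\label{lem:C2}
If $a\ge r^2/4$ and $b\ge r$, then there are no sets $X_1,\ldots,X_r$ as in {\rm\ref{C2}}.
\end{lem}

\begin{proof}
Suppose that such sets exist.
Let $G'=G[B\setminus(X_1\cup\cdots\cup X_r)]$ and $k'=b+1-r$, so that $1\le k'<k$.
By~\eqref{eq:sizes}, the graph $G'$ has $t_{r+1}+\cdots+t_{b+1}$ vertices.
Hence
\[
rk'\le sk'\le|V(G')|\le(s+1)k'.
\]
By Lemma~\ref{lem:C1}, inequality~\eqref{eq:hyp}, and $8a/r\ge2r$,
\begin{align*}
\Delta(G')\le\Delta-2a
&\le\Bigl(2-\frac8r\Bigr)b-\frac{8a}{r}-\frac{r^2}2\\
&\le\Bigl(2-\frac8r\Bigr)(b-r)-\frac{r^2}2
\le\Bigl(2-\frac8r\Bigr)k'-\frac{r^2}2 .
\end{align*}
By the minimality of $k$, the graph $G'$ has an equitable $(\F_1,k')$-partition, and its parts have size $s$ or $s+1$.
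Together with $X_1,\ldots,X_r$ and $V_2,\ldots,V_a$, they partition $V(G)$ into $k'+r+(a-1)=k$ thin sets, each of size $s$ or $s+1$.
This is a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:paths}, and~\ref{thm:asym}: Small Parts}\label{sec:small}

When the parts are small, $\overline G$ is dense, and we look for a suitable spanning subgraph of $\overline G$.

\subsection{Tools}

Let $H$ be a graph with $h$ vertices and chromatic number $c\ge2$.
For a proper $c$-coloring of $H$ with class sizes $x_1\le\cdots\le x_c$, we call the numbers $x_{i+1}-x_i$ its \emph{gaps}.
Let $\sigma(H)$ be the minimum of $x_1$ over all proper $c$-colorings.
Let $\hcf_\chi(H)$ be the highest common factor of all gaps of all proper $c$-colorings, taken to be $\infty$ if all gaps are $0$.
Following~\cite{KO}, we write $\hcf(H)=1$ if
\begin{itemize}
\item $c\ge3$ and $\hcf_\chi(H)=1$, or
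\item $c=2$, $\hcf_\chi(H)\le2$, and the orders of the components of $H$ have highest common factor $1$.
\end{itemize}
Set $\chi^*(H)=(c-1)h/(h-\sigma(H))$ if $\hcf(H)=1$, and $\chi^*(H)=c$ otherwise.
Since $\sigma(H)\le h/c$, we always have $\chi^*(H)\le c$.

\begin{thm}[K\"uhn and Osthus~\cite{KO}]\label{thm:KO}
For each graph $H$ with at least one edge, there is a constant $C(H)$ with the following property.
If $n$ is divisible by $|V(H)|$, then every $n$-vertex graph with minimum degree at least $(1-1/\chi^*(H))n+C(H)$ has a spanning subgraph that is a disjoint union of copies of $H$.
\end{thm}

Let $J_t$ be obtained from $K_t$ by deleting a maximum matching.
The vertex set of a copy of $J_t$ in $\overline G$ is thin in $G$.

\begin{lem}\label{lem:H}
Let $t\ge4$ and $i,j\ge0$ be integers with $i+j\ge1$, and assume $i\ge1$ if $t=4$.
If $H$ is the disjoint union of $i$ copies of $J_t$ and $j$ copies of $J_{t-1}$, then
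\[
\chi^*(H)\le\frac{|V(H)|}{2(i+j)}.
\]
\end{lem}

\begin{proof}
Put $\ell=i+j$ and $h=|V(H)|$.
If every component has even order, then all components are copies of the same graph $J_{2c}$, and $\chi^*(H)\le c=h/(2\ell)$.

So assume that some component is a copy of $J_{2c-1}$.
Then $H$ has chromatic number $c$.
Each component has a proper coloring in which each of the first $c-1$ colors is used exactly twice and color $c$ is used at most twice.
On a copy of $J_{2c-1}$, color $c$ is used once.
We obtain a coloring of $H$ with $c-1$ classes of size $2\ell$ and one class of size $x\le2\ell-1$.
Thus $h-\sigma(H)\ge2\ell(c-1)$, and it suffices to show that $\hcf(H)=1$.

Suppose $c\ge3$.
If $x=2\ell-1$, then our coloring has a gap equal to $1$.
Otherwise, interchange colors $1$ and $c$ on one copy of $J_{2c-1}$.
The class sizes become $x+1,2\ell-1,2\ell,\ldots,2\ell$, and again some gap equals $1$.

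Suppose $c=2$.
Then $t=4$, and $H$ has components of orders $3$ and $4$.
The gap of our coloring is $j\ge1$.
While the gap exceeds $2$, we can lower it by $2$ by interchanging the colors on a further copy of $J_3$.
So some coloring has gap $1$ or $2$, and $\hcf_\chi(H)\le2$.
\end{proof}

We also need a classical result on long paths.

\begin{thm}[Dirac~\cite{Dirac}]\label{thm:dirac}
A connected $n$-vertex graph with minimum degree at least $\delta$ has a path with at least $\min\{n,2\delta+1\}$ vertices.
\end{thm}

It follows that for each integer $\mu\ge1$, a graph with at least $2\mu$ vertices and minimum degree at least $\mu$ has a matching with $\mu$ edges.
This is immediate if the graph is connected.
Otherwise, two of its components each contain a path on $\mu+1$ vertices, and $2\lfloor(\mu+1)/2\rfloor\ge\mu$.

\subsection{Completing the Proofs}

In each proof below, $n=|V(G)|$ and $\Delta=\Delta(G)$.

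\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Let $r=\lceil16/\eps\rceil$ and $N=\lceil8/\eps\rceil$.
For $k\ge r^2/\eps$, we have $8k/r+r^2/2\le\eps k$.
So Theorem~\ref{thm:large} applies if $n\ge rk$, and we may assume $n<rk$.

Let $t=\lceil n/k\rceil$ and $p=n-(t-1)k$, so that $4\le t\le r$ and $1\le p\le k$.
We need a partition into $p$ thin sets of size $t$ and $k-p$ thin sets of size $t-1$.
Define
\[
i=\Bigl\lfloor\frac{Np}{k}\Bigr\rfloor,\qquad
j=\Bigl\lfloor\frac{N(k-p)}{k}\Bigr\rfloor,\qquad
m=\Bigl\lfloor\frac kN\Bigr\rfloor,\qquad
k'=m(i+j).
\]
Then $mi\le p$, $mj\le k-p$, and $N-1\le i+j\le N$.
If $t=4$, then $p\ge\eps k$, so $i\ge1$.
For large $k$, we have $k'\ge k-k/N-N\ge(1-\eps/4)k$, and therefore
\begin{equation}\label{eq:room}
2k'-\Delta\ge\eps k/2\ge1.
\end{equation}

Choose, one at a time, $p-mi$ thin sets of size $t$ and $k-p-mj$ thin sets of size $t-1$, all pairwise disjoint.
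Before each choice, more than $(t-1)k'$ vertices are unused.
So each choice is possible by~\eqref{eq:room} and Lemma~\ref{lem:lovasz} with $q=k'$.

Let $G'$ be the graph induced by the remaining vertices, and let $H$ be the graph of Lemma~\ref{lem:H}.
The order of $G'$ is $n'=m|V(H)|$, so $n'/\chi^*(H)\ge2k'$ by that lemma.
By~\eqref{eq:room}, the minimum degree of $\overline{G'}$ is at least
\[
n'-1-\Delta\ge\Bigl(1-\frac1{\chi^*(H)}\Bigr)n'+\frac{\eps k}2-1.
\]
For fixed $\eps$, there are only finitely many possibilities for $H$.
Hence $\eps k/2-1\ge C(H)$ when $k$ is large in terms of $\eps$.
By Theorem~\ref{thm:KO}, the vertices of $\overline{G'}$ are covered by $m$ disjoint copies of $H$.
Their components supply the remaining $mi$ thin sets of size $t$ and $mj$ thin sets of size $t-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\ge13k/4$, apply Theorem~\ref{thm:asym} with $\eps=1/4$.
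If $n\le2k$, then the parts of any equitable partition have at most two vertices and are thin.
Three cases remain.

Suppose that $n=3k$.
Then $\overline G$ has minimum degree at least $n/2-1$.
It suffices to partition the vertices into triples, each spanning a path in $\overline G$.
If $\overline G$ is disconnected, then it consists of two complete graphs of order $3k/2$.
This integer is divisible by $3$, so the triples exist.
If $\overline G$ has a Hamiltonian path, cut this path into triples.
Otherwise, by Theorem~\ref{thm:dirac}, the graph $\overline G$ has a path $u_1\cdots u_{3k-1}$ that misses exactly one vertex $v$.
Only $k-1$ of the indices are divisible by $3$, whereas $v$ has at least $3k/2-1$ neighbors in $\overline G$.
So for some $l\in\{0,\ldots,k-1\}$, the vertex $v$ is adjacent in $\overline G$ to $u_{3l+1}$ or $u_{3l+2}$.
Take $\{v,u_{3l+1},u_{3l+2}\}$ as one triple.
The orders of the two remaining segments of the path are divisible by $3$, so we can cut them into triples.

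Suppose that $2k<n<3k$.
Add $3k-n$ isolated vertices to $G$, and apply the previous case.
At least $k-(3k-n)=n-2k$ of the resulting thin triples lie in $V(G)$.
Keep $n-2k$ of these, and divide the other $2(3k-n)$ vertices of $G$ into pairs.

Finally, suppose that $3k<n<13k/4$.
By induction on $n$, starting from $n=3k$, the graph $G-v$ has an equitable $(\F_1,k)$-partition for every vertex $v$.
Choose $v$ and such a partition so that the total number of edges inside the parts is minimum.
All parts have size $3$ or $4$, and $4k-(n-1)>3k/4$ of them have size $3$.
Since $v$ has at most $3k/2$ neighbors, it has at most one neighbor in some part $X$ of size $3$.
Outcome (ii) of Lemma~\ref{lem:swap} for $X$ and $v$ would contradict our choice.
Hence $X+v$ is thin, and replacing $X$ by $X+v$ gives the desired partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
If $n\ge(3+\eps/4)k$, apply Theorem~\ref{thm:asym} with $\eps/4$ in place of $\eps$.
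The case $n\le2k$ is trivial as before.
Otherwise, let $p=\max\{0,n-3k\}$ and $k'=k-p$.
Since $p<\eps k/4$, we have $\Delta\le2k'-1$ for large $k$.

Choose $p$ disjoint thin sets of size $4$, one at a time.
Before each choice, more than $3k'$ vertices are unused, so Lemma~\ref{lem:lovasz} applies.
Let $G'$ be the graph induced by the remaining $n'$ vertices.
Then $2k'<n'\le3k'$, and $n'=3k'$ if $p>0$.

Put $\mu=n'-2k'$, so that $n'=3\mu+2(k'-\mu)$ and $1\le\mu\le k'$.
The graph $\overline{G'}$ has minimum degree at least $\mu$, so it has a matching with $\mu$ edges.
Extend these edges to $\mu$ disjoint triples, and divide the other vertices of $G'$ into $k'-\mu$ pairs.
No triple induces a triangle in $G$, so every part induces a graph in $\F_{2,2}$.
The $k$ parts have sizes $2$ and $3$ if $p=0$, and sizes $3$ and $4$ if $p>0$.
Hence the partition is equitable.
\end{proof}

\section{Future Research Directions}\label{sec:future}

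Theorem~\ref{thm:main} gives the exact degree condition for an equitable $(\F_1,k)$-partition, but only for large $k$.
Some restriction on $k$ is necessary: the Petersen graph has no equitable $(\F_1,2)$-partition (see~\cite{BL,EMT}), although its maximum degree is $3$.
We do not know whether $k=2$ is the only exception.

\begin{ques}
For each $k\ge3$, does every graph $G$ with $\Delta(G)\le3k/2$ have an equitable $(\F_1,k)$-partition?
\end{ques}

Theorem~\ref{thm:paths} gives much smaller trees than the theorem of~\cite{GS,NZ}, but it matches their degree condition only asymptotically.
Our proof of Lemma~\ref{lem:C2} uses the difference $2k-\Delta$ to pay for breaking up the short part, so it does not reach $\Delta=2k-1$.
A positive answer to the next question would strengthen both results; for cubic graphs and $k=2$, it is given in~\cite{EMT}.

\begin{ques}
Does every graph $G$ with $\Delta(G)\le2k-1$ have an equitable $(\F_{2,2},k)$-partition?
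\end{ques}

\end{document}
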